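\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\overline\Omega}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{A short proof of the positivity of Hodge bundles over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
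\maketitle

\tableofcontents

\section{Introduction}

Xinyi Yuan \cite{Yua} proved that an abelian variety over $k(t)$, with $k$ finite, acquires an ample Hodge bundle after an isogeny and the removal of a constant factor. We give a short proof of his theorem, valid over every field $k$. It rests on three facts about a smooth model $\CA\to\PP^1_k$ of an abelian variety without constant factor:
\begin{itemize}
\item[(1)] the identity component $G$ of the group scheme of sections of $\CA$ is infinitesimal, and the height of $\CA$ is non-negative;
\item[(2)] dividing $\CA$ by the image of $G$ does not increase the height;
\item[(3)] if the height is unchanged, then the quotient has an ample Hodge bundle.
\end{itemize}
It is therefore enough to start from a model of minimal height and divide once. The idea of dividing by infinitesimal subgroups while keeping track of the height is due to Yuan and, independently, to Damian R\"ossler \cite{Ros2}.

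\subsection{Ampleness up to isogeny}

Fix a field $k$, and put $S=\PP^1_k$ and $K=k(t)$. An abelian variety $A$ over $K$ has a N\'eron model $\CN$ over $S$, with zero section $e$. The vector bundle
$$
\OO_A=e^*\Omega^1_{\CN/S}
$$
is the \emph{Hodge bundle} of $A$, and its degree is the \emph{height} of $A$.

In positive characteristic this bundle can have summands of negative degree. For Moret-Bailly's family of supersingular surfaces \cite{MB1}, it is $\CO(p)\oplus\CO(-1)$. R\"ossler \cite{Ros1} showed that negative summands do not occur for ordinary abelian varieties with semi-abelian reduction. More recent results, relating positivity to the $p$-rank and to monodromy, are due to Cheng \cite{Che1,Che2}.

The following statement needs no such hypothesis. For finite $k$ it is \cite[Thm. 1.1]{Yua}.

\begin{thm}\label{main}
Let $k$ be any field and $K=k(t)$. For every abelian variety $A$ over $K$, there are abelian varieties $B$ over $K$ and $C$ over $k$ such that $A$ is isogenous to $B\times_K C_K$ and $\OO_B$ is ample on $\PP^1_k$.
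\end{thm}

Say that $A$ \emph{has trace zero} if $\Hom(C_K,A)=0$ for all abelian varieties $C$ over $k$. This property is invariant under isogeny. Theorem \ref{main} reduces at once to the following case.

\begin{thm}\label{traceless}
If $A$ has trace zero, then there is a purely inseparable isogeny $A\to B$ over $K$ such that $\OO_B$ is ample.
\end{thm}

\subsection{Idea of proof}

\subsubsection*{The earlier argument}

The only earlier proof that we know is Yuan's. He divides by the subgroup attached to the nef part of the $p$-Lie algebra, takes a N\'eron model, and repeats. The heights of the successive quotients stabilize, since they are non-negative by semistable reduction and the positivity theorem of Moret-Bailly and Faltings--Chai \cite{MB2,FC}. If the process never stops, a computation in flat cohomology shows that the kernels eventually come from $k$, and a $p$-divisible group is extracted from them. Tate's semisimplicity theorem over finite fields and de Jong's theorem on homomorphisms of $p$-divisible groups \cite{Jon} then produce a constant factor of $A$.

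\subsubsection*{The present argument}

On $\PP^1_k$, the Hodge bundle of $\CA$ is ample exactly when the zero section has no nonzero first-order deformation. All deformations of the zero section are parametrized by a single algebraic group $G$ over $k$. If the trace is zero, then $G$ is finite by Chevalley's theorem. That continuous families of sections come from the trace is classical, and underlies the Lang--N\'eron theorem (cf. \cite{Con}). What we use in addition is the non-reduced structure of $G$.

The finiteness of $G$ serves twice. Combined with Mori's dimension estimate, it bounds the height from below. It also shows that the image $\CH$ of $G\times_kS$ in $\CA$ is finite over $S$, with $\CO_\CH$ a subsheaf of a trivial bundle. By duality, passing to $\CA/\CH$ lowers the height unless $\CO_\CH$ is itself trivial. In that case, the vanishing of $H^1(S,\CO_S)$ shows that the preimage in $\CA$ of a first-order deformation of the zero section of $\CA/\CH$ is again a connected family of sections. It therefore maps into $\CH$, and the deformation is zero.

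Thus there is no iteration, and we need none of the following: $p$-Lie algebras, flat cohomology, semistable reduction, the positivity theorem of \cite{MB2,FC}, $p$-divisible groups, and the theorems of Tate and de Jong. No result of \cite{Yua} or \cite{Ros2} is assumed. The general results that we quote are stated in \S\ref{prelim}.

\subsection{Notation and terminology}

Throughout, $k$ is an arbitrary field, $S=\PP^1_k$ and $K=k(t)$. For a $k$-scheme $T$, we write $T_S=T\times_kS$.

A \emph{smooth model} is a smooth, separated, commutative group scheme $\pi:\CA\to S$ of finite type whose generic fiber is an abelian variety. It need not be a N\'eron model. With $e$ its zero section, we put
$$
\OO_\CA=e^*\Omega^1_{\CA/S},\qquad \Lie(\CA)=\OO_\CA^\vee,\qquad h(\CA)=\deg\OO_\CA .
$$

A group scheme over a field is \emph{infinitesimal} if it is finite and connected. An isogeny is \emph{purely inseparable} if its kernel is infinitesimal. A vector bundle is \emph{trivial} if it is isomorphic to $\CO_S^{\oplus r}$ for some $r$. Abelian varieties may have dimension zero, and the zero bundle counts as ample.

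\section{Ampleness up to isogeny}

This section contains the proofs of Theorems \ref{main} and \ref{traceless}. After the preliminaries of \S\ref{prelim}, the facts (1), (2) and (3) of the introduction are established in \S\ref{sections}, \S\ref{height} and \S\ref{equality} respectively. They are put together in \S\ref{conclusion}.

\subsection{Preliminary results}\label{prelim}

\subsubsection*{Vector bundles}

Every vector bundle on $S$ is a direct sum of line bundles $\CO(d_i)$, and it is ample if and only if all $d_i$ are positive. Together with $H^1(S,\CO_S)=0$, this gives the following.
\begin{itemize}
\item[(V1)] A vector bundle $\CE$ is ample if and only if $H^0(S,\CE^\vee)=0$.
\item[(V2)] A coherent subsheaf of a trivial bundle is a vector bundle with all $d_i\leq0$. So its degree is at most $0$, and it is trivial if its degree is $0$.
\item[(V3)] An extension of a trivial bundle by a trivial bundle is trivial.
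\end{itemize}

\subsubsection*{Models and quotients}

N\'eron models of abelian varieties exist and are smooth models \cite[\S1.4, Thm. 3]{BLR}. Every smooth model $\CA$ is quasi-projective \cite[\S6.4, Thm. 1]{BLR} and satisfies $\Omega^1_{\CA/S}\simeq\pi^*\OO_\CA$ \cite[\S4.2, Prop. 2]{BLR}.

If $\CH\subset\CA$ is a closed subgroup scheme, finite and flat over $S$, then $\CA/\CH$ is a smooth model, and $\CA\to\CA/\CH$ is finite and faithfully flat with kernel $\CH$. See \cite[V, Thm. 4.1; VI$_B$, Prop. 9.2]{SGA3}.

\subsubsection*{Duality for finite morphisms}

Let $f:X\to Y$ be a finite flat $S$-morphism between smooth $S$-schemes of finite type, and write $\omega_{X/S}=\det\Omega^1_{X/S}$. Then
\begin{equation}\label{duality}
f_*\omega_{X/S}\simeq (f_*\CO_X)^\vee\otimes\omega_{Y/S}.
\end{equation}
See \cite[Chap. III, \S8]{Har}.

\subsubsection*{Schemes of morphisms}

Let $X$ be a smooth quasi-projective $k$-scheme. The functor $T\mapsto\Hom_k(T_S,X)$ is represented by a scheme $\Mor(S,X)$, locally of finite type over $k$. At the point given by a $k$-morphism $\sigma:S\to X$, Mori's estimate reads
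\begin{equation}\label{mori}
\dim_{\sigma}\Mor(S,X)\ \geq\ \chi(S,\sigma^*T_X).
\end{equation}
See \cite[Thm. I.1.10, Thm. II.1.7]{Kol}. Neither side changes when $k$ is extended.

\subsubsection*{Algebraic groups}

The identity component of a group scheme locally of finite type over $k$ is an open subgroup scheme, geometrically connected and of finite type \cite[VI$_A$, \S2]{SGA3}.

We use Chevalley's theorem in the following form \cite[Thm. 8.28]{Mil}. A connected group scheme $G$ of finite type over $k$ has an affine normal subgroup scheme $L$ such that $G/L$ is an abelian variety. Neither $G$ nor $L$ is required to be smooth.

Finally, an abelian variety $A$ over $K$ has a Chow trace \cite[\S6]{Con}. This is an abelian variety $A_0$ over $k$ with a homomorphism $(A_0)_K\to A$, of finite kernel, through which every homomorphism $C_K\to A$ factors, for $C$ any abelian variety over $k$.

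\subsection{The group of sections}\label{sections}

Let $\CA$ be a smooth model with generic fiber $A$. Define $\Sec(\CA)$ as the scheme-theoretic fiber of
$$
\Mor(S,\CA)\lra\Mor(S,S),\qquad \sigma\longmapsto\pi\circ\sigma
$$
over the identity of $S$. For every $k$-scheme $T$, we have
$$
\Sec(\CA)(T)=\Hom_S(T_S,\CA).
$$
Hence $\Sec(\CA)$ is a commutative group scheme, locally of finite type over $k$. Let $G$ be its identity component. The inclusion $G\to\Sec(\CA)$ corresponds to a homomorphism of $S$-group schemes
$$
u:G_S\lra\CA .
$$

\begin{pro}\label{finite}
If $A$ has trace zero, then $G$ is infinitesimal and $h(\CA)\geq\dim A$.
\end{pro}

\begin{proof}
Choose an affine subgroup scheme $L\subset G$ such that $C=G/L$ is an abelian variety. The image of $L_K$ under $u_K:G_K\to A$ is affine, as a quotient of $L_K$, and proper, as a closed subgroup of $A$. So it is finite, and it is killed by some integer $n\geq1$. Then $nu_K$ factors through a homomorphism $C_K\to A$, which is zero by hypothesis. Thus $u_K$ maps the connected scheme $G_K$ into the finite scheme $A[n]$, and its set-theoretic image is the origin.

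It follows that every element of $G(\bar k)$ is a section of $\CA_{\bar k}\to S_{\bar k}$ that vanishes at the generic point. Since $\CA$ is separated, such a section is zero. Therefore $G(\bar k)=0$, and $G$, being of finite type, is infinitesimal.

For the inequality, note that $e^*T_\CA=\Lie(\CA)\oplus T_S$ and $\chi(S,T_S)=3$. An open neighborhood of the identity in $\Mor(S,S)$ is $\mathrm{PGL}_2$, of dimension $3$. The lower bound for the dimension of a fiber, followed by (\ref{mori}) and Riemann--Roch, gives
$$
0=\dim G\ \geq\ \dim_e\Mor(S,\CA)-3\ \geq\ \chi(S,\Lie(\CA))=\dim A-h(\CA).
$$
\end{proof}

\subsection{Change of height}\label{height}

\subsubsection*{A formula for the height of a quotient}

The next lemma is a form of the familiar relation between the different and the discriminant. It takes the place of the formula of \cite[Thm. 2.9]{Yua} and \cite{Ros2}, which treats subgroups killed by Frobenius through their Lie algebras. For more on heights in an isogeny class, see Griffon--Le Fourn--Pazuki \cite{GLP}.

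\begin{lem}\label{formula}
Let $\CA$ be a smooth model and $\CH\subset\CA$ a closed subgroup scheme, finite and flat over $S$. Put $\CE=\pi_*\CO_\CH$. Then
$$
h(\CA/\CH)=h(\CA)+\frac{2\deg\CE}{\rank\CE}.
$$
\end{lem}

\begin{proof}
Let $f:\CA\to\CB=\CA/\CH$ be the quotient map. The line bundles $\omega_{\CA/S}$ and $\omega_{\CB/S}$ are the pull-backs from $S$ of $\det\OO_\CA$ and $\det\OO_\CB$. Since $f$ is finite with kernel $\CH$, the restriction of $f_*\CO_\CA$ to the zero section of $\CB$ is $\CE$. Apply the projection formula to the left side of (\ref{duality}), and restrict both sides to the zero section. We obtain
$$
\CE\otimes\det\OO_\CA\ \simeq\ \CE^\vee\otimes\det\OO_\CB .
$$
With $r=\rank\CE$, the degrees give $\deg\CE+r\,h(\CA)=-\deg\CE+r\,h(\CB)$.
\end{proof}

\subsubsection*{The image of the group of sections}

From here to the end of \S\ref{equality}, let $\CA$ be a smooth model whose generic fiber $A$ has trace zero. Let $\CH\subset\CA$ be the scheme-theoretic image of $u:G_S\to\CA$, and put $\CE=\pi_*\CO_\CH$.

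\begin{pro}\label{decrease}
The scheme $\CH$ is a subgroup scheme of $\CA$, finite and flat over $S$ and supported on the zero section. We have $h(\CA/\CH)\leq h(\CA)$. If equality holds, then $\CE$ is a trivial bundle.
\end{pro}

\begin{proof}
By Proposition \ref{finite}, $G$ is infinitesimal. So $\CH$ is a nilpotent thickening of $e(S)$ in $\CA$, and in particular it is finite over $S$. By the definition of the scheme-theoretic image, $\CO_\CH$ injects into $u_*\CO_{G_S}$. Pushing forward to $S$ gives
\begin{equation}\label{inclusion}
\CE\ \subset\ H^0(G,\CO_G)\otimes_k\CO_S .
\end{equation}
Hence $\CH$ is flat over $S$, and so it is the schematic closure of its generic fiber. That fiber is the image of the homomorphism $u_K$, a subgroup scheme of $A$. Over a Dedekind base, the schematic closure of a subgroup scheme of the generic fiber is a subgroup scheme. This proves the first assertion.

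By (\ref{inclusion}) and (V2), we have $\deg\CE\leq0$, and $\CE$ is trivial if $\deg\CE=0$. The other assertions now follow from Lemma \ref{formula}.
\end{proof}

\subsection{The case of equality}\label{equality}

We borrow from the proof of \cite[Lem. 2.1]{Yua} the observation that a finite $\CO_S$-algebra which is trivial as a vector bundle comes from $k$. We apply it to the preimage of a single tangent vector, so that no extensions of group schemes have to be studied.

\begin{pro}\label{ample}
Put $\CB=\CA/\CH$. If $h(\CB)=h(\CA)$, then $\OO_\CB$ is ample.
\end{pro}

\begin{proof}
By (V1), we must show that $H^0(S,\Lie(\CB))=0$. Write $S[\epsilon]=S\times_k\Spec k[\epsilon]/(\epsilon^2)$. An element of $H^0(S,\Lie(\CB))$ is an $S$-morphism $v:S[\epsilon]\to\CB$ that restricts to the zero section on $S$. Form the cartesian square
$$
\begin{array}{ccc}
\CZ & \stackrel{w}{\lra} & \CA\\[2pt]
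{\scriptstyle q}\big\downarrow & & \big\downarrow{\scriptstyle f}\\[2pt]
S[\epsilon] & \stackrel{v}{\lra} & \CB ,
\end{array}
$$
where $f$ is the quotient map. The morphism $q$ is finite and faithfully flat, and $w$ identifies the closed subscheme $\{\epsilon=0\}$ of $\CZ$ with $\CH$.

Let $\CF$ be the push-forward of $\CO_\CZ$ to $S$. Then $\CF/\epsilon\CF=\CE$, and $\epsilon\CF\simeq\CF/\epsilon\CF$ because $q$ is flat. So there is an exact sequence of $\CO_S$-modules
$$
0\lra\CE\lra\CF\lra\CE\lra0 .
$$
The bundle $\CE$ is trivial by Proposition \ref{decrease}, and hence so is $\CF$ by (V3). The homomorphism of $\CO_S$-algebras $H^0(S,\CF)\otimes_k\CO_S\to\CF$ is therefore an isomorphism. In other words,
$$
\CZ=Z_S,\qquad Z=\Spec H^0(S,\CF).
$$

Now $w:Z_S\to\CA$ is the same as a $k$-morphism $\varphi:Z\to\Sec(\CA)$. The scheme $\CZ$ has the same underlying space as $\CH$, so $Z$ is connected. Since $Z$ is affine and $H^0(S,\CO_S)=k$, the zero section $S\to\CH\subset Z_S$ is given by a point $z\in Z(k)$, and $\varphi(z)=0$. Thus $\varphi$ factors through the open and closed subscheme $G$ of $\Sec(\CA)$.

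It follows that $w$ factors through $u:G_S\to\CA$, and hence through $\CH=\ker f$. So $v\circ q=f\circ w=0$. As $q$ is faithfully flat, $v=0$.
\end{proof}

\subsection{A model of minimal height}\label{conclusion}

\subsubsection*{Proof of Theorem \ref{traceless}}

Let $A$ have trace zero. Consider all smooth models whose generic fiber is the target of a purely inseparable isogeny from $A$. The N\'eron model of $A$ is one of them. Their generic fibers have trace zero, so their heights are non-negative integers by Proposition \ref{finite}. Choose one of minimal height, and call it $\CA$.

Form $\CB=\CA/\CH$ as above. Let $B$ be its generic fiber, and let $\CN$ be the N\'eron model of $B$. Since $\CH_K$ is infinitesimal, $B$ is again the target of a purely inseparable isogeny from $A$. The N\'eron mapping property extends the identity of $B$ to a homomorphism $\CB\to\CN$. The induced map of vector bundles
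$$
j:\OO_\CN\lra\OO_\CB
$$
is an isomorphism at the generic point, so it is injective with torsion cokernel. The choice of $\CA$, the injection $j$ and Proposition \ref{decrease} give, in this order,
$$
h(\CA)\leq h(\CN)\leq h(\CB)\leq h(\CA).
$$
All three heights are therefore equal. Hence $j$ is an isomorphism, and $\OO_\CB$ is ample by Proposition \ref{ample}. So $\OO_B=\OO_\CN$ is ample. \qed

\subsubsection*{Proof of Theorem \ref{main}}

Choose an isogeny between $A$ and a product $A'\times_KC_K$, with $C$ an abelian variety over $k$ of the largest possible dimension. If $A'$ had a nonzero Chow trace $A'_0$, then $(A'_0)_K$ would be isogenous to an abelian subvariety of $A'$. By Poincar\'e reducibility it would be a factor of $A'$ up to isogeny, contrary to the choice of $C$. So $A'$ has trace zero. By Theorem \ref{traceless}, $A'$ is isogenous to an abelian variety $B$ with $\OO_B$ ample, and then $A$ is isogenous to $B\times_KC_K$. \qed

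\end{document}
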